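\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\kh}{K^h}
\newcommand{\kb}{\overline K}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\e}{\medskip}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aut}{Aut}

\title[Rigidity of valuations on affine algebras]{Rigidity of valuations on affine algebras under base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be an extension of valued fields, with values in a divisible ordered group $\La\ne0$. We determine when the $\La$-valued valuations on $L[x_1,\dots,x_n]$ and on $K[x_1,\dots,x_n]$ form isomorphic posets under restriction. For $n=1$, this happens if and only if $L$ lies in the closure of the perfect hull of the henselization $\kh$. For $n>1$, it happens if and only if $L$ lies in the closure of the perfect hull of $K$.

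The same classification holds for every finitely generated algebra of dimension $n$, after a finite extension of the ground field which does not depend on the valuation. Thus, after such an extension, Nart's rigidity theorem holds for all affine curves, and it fails in all higher dimensions unless $K$ is dense in $\kh$. The finite extension cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a valued field $(K,v)$ whose value group $\Gamma$ is contained in a nonzero divisible ordered abelian group $\La$. For a commutative $K$-algebra $A$, let $\V(A)$ be the set of valuations $A\to\La\cup\{\infty\}$ extending $v$, where $\nu\le\mu$ means that $\nu(f)\le\mu(f)$ for all $f\in A$. An extension of valued fields $L/K$ with values in $\La$ determines an $L$-algebra $A_L=A\otimes_KL$ and an order-preserving mapping
$$\res\colon \V(A_L)\longrightarrow\V(A).$$
We say that $A$ is \emph{rigid} if $\res$ is an isomorphism of posets when $L$ is the henselization $\kh$.

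Using Mac Lane--Vaqui\'e theory, Nart proved that $K[x]$ is rigid \cite[Thm. A]{Rig}. Nart and Novacoski then showed that a valuation on $K[x]$ and its lifting to $\kh[x]$ have the same graded algebra \cite{NN}. Liftings from $K(x)$ to the rational function field over the completion of $K$ were analyzed by Dutta \cite{Dutta}, and liftings from a local domain to its henselization by de Felipe and Teissier \cite{FT}.

In this paper, we let both $L$ and $A$ vary. Inside a valued algebraic closure of $L$, let $K^c$ and $K^{hc}$ be the closures of the perfect hulls of $K$ and $\kh$, in the topology defined by the balls with radius in $\La$. In Sections \ref{secL} and \ref{secHigh} we obtain a complete answer for polynomial rings.\e

\noindent{\bf Theorem A. }{\it Let $A$ be a finitely generated $K$-algebra of dimension $n\ge1$.
\begin{enumerate}
\item[(i)] The mapping $\res$ is bijective if and only if $L\subset K^{hc}$.
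\item[(ii)] For $A=K[x_1,\dots,x_n]$, it is an isomorphism of posets if and only if either $n=1$ and $L\subset K^{hc}$, or $n>1$ and $L\subset K^c$.
\end{enumerate}}\e

The failure of rigidity in several variables is a general feature of dimension greater than one.\e

\noindent{\bf Theorem B. }{\it If $K$ is dense in $\kh$, then all $K$-algebras are rigid. If $K$ is not dense in $\kh$, and no proper coarsening of $v$ has a real closed residue field, then no finitely generated $K$-algebra of dimension greater than one is rigid.}\e

Here the trivial valuation counts as a coarsening. In Section \ref{secCurves} we deal with curves, and we extend Theorem A to all affine algebras.\e

\noindent{\bf Theorem C. }{\it Let $A_0$ be a finitely generated algebra of dimension $n\ge1$ over a field $k_0$. There is a finite extension $k_1/k_0$ such that the equivalence in Theorem A\,(ii) holds for $A=A_0\otimes_{k_0}K$, for all fields $K\supset k_1$ and all $v$, $\La$ and $L$.}\e

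It is natural to expect that all curves are rigid with no extension of the ground field. This is false, and in rank one we can list the smooth exceptions.\e

\noindent{\bf Theorem D. }{\it Let $v$ have rank one, and let $A$ be the coordinate ring of a smooth, geometrically connected affine curve. Then $A$ fails to be rigid if and only if $\Gamma$ is bounded in $\La$, the curve has a single place at infinity, and $v$ has more than one extension to the residue field of this place.}\e

For $v$ of higher rank, we do not determine which curves are rigid over $K$ itself.

Section \ref{secBasic} gathers some preliminaries. Section \ref{secKh} contains a criterion for rigidity, valid for arbitrary algebras, from which the two theorems on $K[x]$ quoted above follow at once. Its proof applies Hensel's lemma over the residue fields of the coarsenings of a valuation, in the spirit of Kuhlmann's description of the elements of $\kh$ \cite{KApp}.

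\section{Valuations on algebras}\label{secBasic}

We fix an algebraically closed extension $(\Omega,v)$ of $(K,v)$ with values in $\La$, containing $L$. Henselizations, perfect hulls and algebraic closures of subfields are taken inside $\Omega$. For a subfield $M$, the set
$$M^c=\{a\in\Omega\mid \mbox{for all }\lambda\in\La\mbox{ there is }b\in M^{\perf}\mbox{ with }v(a-b)>\lambda\}$$
is a perfect field, and $K^{hc}=(\kh)^c$. If $\Gamma$ is bounded in $\La$, then $K^c=K^{\perf}$.

The residue field of a valuation $u$ on a field $E$ is denoted $Eu$. Elements of nonnegative value are called \emph{integral}. We refer to \cite{EP} for general valuation theory.

\subsection{Initial terms}
Take $\nu\in\V(A)$. It induces a valuation, still denoted $\nu$, on the field of fractions $E_\nu$ of $A/\supp(\nu)$, where $\supp(\nu)=\nu^{-1}(\infty)$. The \emph{graded algebra}
$$\G_\nu=\bigoplus\nolimits_{\alpha\in\La}\{f\in A\mid\nu(f)\ge\alpha\}/\{f\in A\mid\nu(f)>\alpha\}$$
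is a domain, lying between the graded algebra $\G_v$ of $K$ and that of $E_\nu$. Each $f\notin\supp(\nu)$ has an initial term $\inn f\in\G_\nu$.\e

\noindent{\bf Definition. }An element $f\notin\supp(\nu)$ is \emph{$\nu$-algebraic} if $\inn f$ is algebraic over $\G_v$. Otherwise, it is \emph{$\nu$-transcendental}.\e

Since algebraic relations may be taken homogeneous, $f$ is $\nu$-transcendental if and only if
\begin{equation}\label{monomial}
\nu\left(\sum\nolimits_ic_if^i\right)=\min\nolimits_i\nu(c_if^i)\quad\mbox{for all }c_0,c_1,\ldots\in K.
\end{equation}

\begin{lemma}\label{unit}
If $f$ is $\nu$-algebraic, then $\inn f$ is a unit in $\G_\nu$, and $\mu(f)=\nu(f)$ for all $\mu\ge\nu$.
\end{lemma}

\begin{proof}
A homogeneous relation of least degree for $\inn f$ has a nonzero constant term, which is a unit in $\G_v$. Hence $\inn f$ is a unit, and $\nu(fg-1)>0$ for some $g\in A$. If $\mu\ge\nu$, then $\mu(fg)=0=\nu(fg)$, and this forces $\mu(f)=\nu(f)$.
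\end{proof}

The next fact is well known from the theory of key polynomials \cite{KP}.

\begin{lemma}\label{line}
Let $\nu\in\V(K[x])$. Every $\xi\in E_\nu\nu$ which is algebraic over $Kv$ is the residue of a polynomial.
\end{lemma}

\begin{proof}
Let $\xi\ne0$ be the residue of $f/g$, so that $\inn f=\xi\inn g$. If $g$ is $\nu$-algebraic, then $\xi\in\G_\nu$ by Lemma \ref{unit}.

Otherwise $\supp(\nu)=0$, and we take a $\nu$-transcendental polynomial $\phi$ of least degree. In the $\phi$-expansions $f=\sum f_i\phi^i$, $g=\sum g_i\phi^i$, all nonzero coefficients are $\nu$-algebraic. As $\inn\phi$ is transcendental over the ring of all elements algebraic over $\G_v$, the terms of least value do not cancel, and we may compare coefficients in $\inn f=\xi\inn g$. We get $\inn f_i=\xi\inn g_i$ for some $i$, and the first case applies.
\end{proof}

\subsection{Coarsenings}
The letter $\D$ always stands for a \emph{proper} convex subgroup of $\La$. Let $\nu_\D$ be the composition of $\nu$ with $\La\to\La/\D$, and write $k_\D=Kv_\D$. The residue field $E_\nu\nu_\D$ and its subfields carry the valuation induced by $\nu$, with values in $\D$. By (\ref{monomial}), a $\nu_\D$-algebraic element is $\nu$-algebraic.

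For $\epsilon>0$ in $\La$, let $\D(\epsilon)$ be the largest convex subgroup not containing $\epsilon$. Every $\lambda>\D(\epsilon)$ has an integer multiple greater than $\epsilon$.

Let $\kappa_\D$ be the relative separable closure of $k_\D$ in $E_\nu\nu_\D$. The elements of $\kappa_\D$ which are residues of elements of $A$ form a ring containing $k_\D$, hence a field $\kappa_\D^A$.\e

\noindent{\bf Definition. }We say that $\nu\in\V(A)$ is \emph{unibranch} if, for all $\D$, the induced valuation on $\kappa_\D^A$ has only one extension to $\kappa_\D$.\e

Lemma \ref{line}, applied to $\nu_\D$, shows that $\kappa_\D^A=\kappa_\D$ if $A=K[x]$. Hence all valuations on $K[x]$ are unibranch.

\subsection{Hensel roots and density}
We recall a classical construction.

\begin{lemma}\label{generator}
Let $(Z,u)/(M,u)$ be a finite extension such that $Zu=Mu(\xi)$ is separable over $Mu$, of degree $[Z^h:M^h]$. Then $Z=M(y)$ for some $y$ with residue $\xi$, whose minimal polynomial $\Phi$ has integral coefficients and satisfies $u(\Phi'(y))=0$.
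\end{lemma}

\begin{proof}
Let $u=u_1,\dots,u_r$ be the extensions of $u|_M$ to $Z$, and take $e\in\{0,1\}$ different from $\xi$. By weak approximation, some $y\in Z$ has residue $\xi$ at $u_1$ and residue $e$ at all other $u_i$. As $Z\otimes_MM^h=\prod_i(Z,u_i)^h$, the characteristic polynomial of $y$ is $\Phi=\prod_i\Phi_i$, where $\Phi_i$ has integral coefficients and reduces to a power of the minimal polynomial of the $i$-th residue. For $i=1$ the exponent is one, by our assumption on the degree. Thus $\xi$ is a simple root of the reduction of $\Phi$. In particular, $y$ is a simple root of $\Phi$, so that $\Phi$ is its minimal polynomial.
\end{proof}

Taking $\xi=0$, we see that every finite subextension of $\kh/K$ is generated by a \emph{Hensel root}. By this we mean a root $\theta$, with $v(\theta)>0$, of a monic $P\in K[T]$ with integral coefficients and $v(P'(0))=0$. This root is simple, and the other roots of $P$ have value zero.

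\begin{lemma}\label{dense}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $K$ is dense in $\kh$: for all $a\in\kh$, $\lambda\in\La$ there is $b\in K$ with $v(a-b)>\lambda$.
\item[(ii)] $\kh\subset K^c$.
\item[(iii)] For all $\D$, the valued field $k_\D$ is henselian.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly, (i) implies (ii). Under (ii), the henselian field $\kh v_\D$ is purely inseparable over $k_\D$, and (iii) follows.

Assume (iii). As the closure of $K$ is a field, it suffices to approximate a Hensel root $\theta$. Take $\epsilon>0$ and $\D=\D(\epsilon)$. Hensel's lemma in $k_\D$ yields $b\in K$ with $v(b)>0$ and $v(P(b))>\D$. Each Newton step $b\mapsto b-P(b)/P'(b)$ at least doubles $v(P(b))=v(\theta-b)$. After finitely many steps, this value exceeds $\epsilon$.
\end{proof}

For instance, these conditions hold if $\La$ is archimedean. They fail, for all $\La$, if $K=\Q(t)$ and $v$ is the composite of $\ord_t$ with a $p$-adic valuation.

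\section{Lifting valuations from $A$ to $A^h$}\label{secKh}
In this section, $A$ is an arbitrary $K$-algebra and $A^h=A\otimes_K\kh$.

\subsection{Existence and uniqueness}
Bijectivity is a formal consequence of the universal property of $\kh$.

\begin{proposition}\label{bij}
Every $\mu\in\V(A)$ has a unique extension $\mu^h\in\V(A^h)$.
\end{proposition}

\begin{proof}
There is a unique $K$-embedding of valued fields $\kh\to E_\mu^h$. Let $\mu^h$ be the pull-back of the valuation of $E_\mu^h$ by the resulting homomorphism $A^h\to E_\mu^h$. If $\eta\in\V(A^h)$ extends $\mu$, then $E_\mu\to E_\eta$ extends to $E_\mu^h\to E_\eta^h$. The embeddings $\kh\to E_\mu^h\to E_\eta^h$ and $\kh\to E_\eta\to E_\eta^h$ must coincide, so that $\eta=\mu^h$.
\end{proof}

\subsection{A criterion for rigidity}

\begin{theorem}\label{criterion}
Let $\nu\in\V(A)$ be unibranch. Then $\nu^h\le\mu^h$ for all $\mu\ge\nu$, and the embedding $\G_\nu\to\G_{\nu^h}$ is an isomorphism.
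\end{theorem}

For $G\in A[T]$, let $\nu(G)$ be the least value of its coefficients. The proof is based on the following lemma.

\begin{lemma}\label{factor}
Let $\nu$ be unibranch. Take a Hensel root $\theta\in\kh\subset E_\nu^h$, some $\epsilon>0$ in $\La$, and $\D=\D(\epsilon)$. Let $d$ be the degree over $E_\nu\nu_\D$ of the residue $\bar\theta$ of $\theta$. Then there is a monic $Q\in A[T]$ of degree $d$ such that $\nu(Q)\ge0$ and
$$\mu^h(Q(\theta))>\epsilon\quad\mbox{for all }\mu\ge\nu.$$
\end{lemma}

\begin{proof}
Let $P$ be the polynomial defining $\theta$, and $\bar P\in k_\D[T]$ its reduction. Extend the induced valuation of $E_\nu^h\nu_\D$ to a valuation $u$ on an algebraic closure. Then $\bar\theta$ is a simple root of $\bar P$ of positive value, and the other roots have value zero. The minimal polynomial $q$ of $\bar\theta$ over $E_\nu\nu_\D$ divides its minimal polynomial over $k_\D$, which is separable. Hence $q\in\kappa_\D[T]$.\e

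\noindent{\bf Claim. }$q\in\kappa_\D^A[T]$.\e

Take $\sigma\in\aut(\overline{k_\D}/\kappa_\D^A)$. As $\nu$ is unibranch, $u\circ\sigma=u$ on $\kappa_\D$. Thus $\sigma q$ is a monic divisor of $\bar P$ whose constant term has positive value, so it vanishes at $\bar\theta$. Therefore $q$ vanishes at all conjugates $\sigma^{-1}(\bar\theta)$ of $\bar\theta$ over $\kappa_\D^A$, and the Claim follows.\e

We have $\bar P=qr$, with $q,r\in\kappa_\D^A[T]$ coprime. Let $B=\{a\in A\mid\nu_\D(a)\ge0\}$. By the definition of $\kappa_\D^A$, we can lift $q$, $r$ to monic $Q,R\in B[T]$, and find $U,W\in B[T]$ such that $UQ+WR$ reduces to $1$. The coefficients of $P-QR$ and $UQ+WR-1$ generate an ideal $J\subset B$. These finitely many generators have $\nu$-value greater than $\D$. Hence $\nu>\epsilon$ on $J^m$ for large $m$.

We now perform Hensel lifting in $B$. If $H=P-QR$ has coefficients in $J^i$, write $WH=SQ+Q^*$ with $\deg Q^*<d$, and put $R^*=UH+SR$. Then $Q^*,R^*\in J^i[T]$, and $P\equiv(Q+Q^*)(R+R^*)$ modulo $J^{i+1}$. After finitely many steps, we obtain liftings $Q$, $R$ of $q$, $r$ such that $Q$ is monic of degree $d$ and
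$$\nu(P-QR)>\epsilon.$$
As $q$, $r$ have $u$-integral coefficients and $u(q(0))>0$, we also have $\nu(Q)\ge0$, $\nu(R)\ge0$ and $\nu(Q(0))>0$.

These four inequalities are inherited by every $\mu\ge\nu$. Since $v(P'(0))=0$, they imply $\mu(Q'(0)R(0))=0$, so that $\mu^h(R(\theta))=\mu(R(0))=0$. Therefore,
$$\mu^h(Q(\theta))=\mu^h\big((QR-P)(\theta)\big)>\epsilon.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
It suffices to show that, for all $f\in A^h$ and $\gamma\in\La$ with $\gamma\le\nu^h(f)$, there is $a\in A$ such that
\begin{equation}\label{approx}
\mu^h(f-a)>\gamma\quad\mbox{for all }\mu\ge\nu.
\end{equation}
Indeed, the case $\mu=\nu$ gives $\nu(a)\ge\gamma$. For any $\mu\ge\nu$ we get $\mu(a)\ge\gamma$, and hence $\mu^h(f)\ge\gamma$. Thus $\nu^h\le\mu^h$. If $\nu^h(f)<\infty$, the choice $\gamma=\nu^h(f)$ gives $\inn f=\inn a$.

Write $f=G(\theta)$ for a Hensel root $\theta$ and $G\in A[T]$. We prove (\ref{approx}) by induction on $\deg G$. If $\nu(G)\ge\gamma$, as happens when $G$ is constant, we take $a=G(0)$.

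Otherwise, apply Lemma \ref{factor} to $\epsilon=\gamma-\nu(G)$. In $E_\nu[T]$, divide $G$ by a coefficient of least value, and reduce it with respect to $\nu_\D$. The result is nonzero, and it vanishes at $\bar\theta$ because $\nu^h(f)-\nu(G)\ge\epsilon>\D$. Hence $\deg G\ge d$. Division by $Q$ in $A[T]$ gives $G=SQ+G_1$, with $\deg G_1<d$ and $\nu(S)\ge\nu(G)$. Consequently,
$$\mu^h(f-G_1(\theta))>\nu(G)+\epsilon=\gamma\quad\mbox{for all }\mu\ge\nu.$$
In particular $\nu^h(G_1(\theta))\ge\gamma$, and the induction hypothesis applies to $G_1$.
\end{proof}

For $A=K[x]$, Theorem \ref{criterion} recovers the results of \cite{Rig} and \cite{NN} quoted in the Introduction.

\section{Lifting valuations from $A$ to $A_L$}\label{secL}

\subsection{Perfect hulls and closures}

\begin{lemma}\label{closure}
For every $K$-algebra $A$, the restriction mapping $\V(A_{K^c})\to\V(A)$ is an isomorphism of posets.
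\end{lemma}

\begin{proof}
Take $\mu\in\V(A)$. Each $f\in A_{K^\perf}$ satisfies $f^q\in A$ for some power $q$ of the characteristic exponent. The only extension of $\mu$ is $f\mapsto\mu(f^q)/q$, and it depends monotonically on $\mu$. So we may assume that $K$ is perfect.

Write $f\in A_{K^c}$ as a finite sum $\sum a_i\otimes\ell_i$, with the $a_i$ in a fixed basis of $A$. For $b_i\in K$, put $f_b=\sum b_ia_i$. Given $\lambda\in\La$, the value $\min\{\mu(f_b),\lambda\}$ is independent of $b$ as soon as $v(\ell_i-b_i)+\mu(a_i)>\lambda$ for all $i$. Thus, as $b$ tends to $\ell$, either $\mu(f_b)$ becomes constant or it tends to $\infty$. Let $\mu^c(f)$ be the limit. The axioms of a valuation and the inequalities between valuations pass to the limit. Finally, any extension $\eta$ of $\mu$ satisfies $\eta(f-f_b)>\lambda$ for $b$ as above, so that $\eta=\mu^c$.
\end{proof}

\begin{corollary}\label{sufficient}
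If $L\subset K^{hc}$, then $\V(A_L)\to\V(A)$ is bijective. It is an isomorphism of posets if moreover $A$ is rigid, or $L\subset K^c$.
\end{corollary}

\begin{proof}
Let $M$ be $K^{hc}$ or $K^c$, with $L\subset M$, and consider
$$\V(A_M)\longrightarrow\V(A_L)\longrightarrow\V(A).$$
By Proposition \ref{bij} and Lemma \ref{closure}, the composition is bijective. By the same results over $L$, all valuations on $A_L$ lift to $L^{hc}\supset M$, so the first mapping is onto. Hence both mappings are bijective. If $A$ is rigid or $M=K^c$, the composition is an isomorphism of posets, and then so are its two factors.
\end{proof}

In particular, the mapping $\res$ does not change, up to isomorphism, if we replace $K$ and $L$ with their perfect hulls.

\subsection{Roots in a small ball}
The next lemma is essentially due to Ax \cite{Ax}. We include a proof, to make clear that the rank plays no role.

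\begin{lemma}\label{ax}
Let $(M,u)$ be a perfect henselian field, and let $p$ be the characteristic exponent of $Mu$. Take a nonzero $c\in\overline M$ and a value $\lambda$ such that $u(c-c')\ge\lambda$ for all conjugates $c'$ of $c$. Then there is $b\in M$ with
$$u(c-b)\ge\begin{cases}\lambda-2u(p),&\mbox{if }\operatorname{char}M=0,\\ (\lambda+u(c))/2,&\mbox{if }\operatorname{char}M>0.\end{cases}$$
\end{lemma}

\begin{proof}
Let $g$ be the minimal polynomial of $c$. We may assume that $m=\deg g>1$.

In characteristic zero, let $q<m$ be the largest power of $p$ properly dividing $m$. Then $u\binom mq=0$, except for $m=pq$, where $u\binom mq=u(p)$. The polynomial $g^{(q)}/q!$ has degree $m-q$ and leading coefficient $\binom mq$, and its evaluation at $c$ has value at least $(m-q)\lambda$. So it has a root $c_1$ with
$$u(c-c_1)\ge\lambda_1:=\lambda-u\tbinom mq/(m-q).$$
The pair $c_1,\lambda_1$ satisfies the same condition on conjugates, and $c_1$ has degree less than $m$. We iterate until we reach $M$. There is no loss if $p=1$. Otherwise, the total loss is at most $2u(p)$, because $\sum_{s\ge0}(p^{s+1}-p^s)^{-1}\le2$.

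In characteristic $p$, we may assume $u(c)<\lambda$. Let $q$ be the largest power of $p$ dividing $m$. There is $b\in M$ such that $\binom mqb^q$ is the $q$-th elementary symmetric function of the roots of $g$. Then $u(c^q-b^q)\ge\lambda+(q-1)u(c)$; that is,
$$\lambda-u(c-b)\le(1-1/q)(\lambda-u(c)).$$
Replacing $c$ with $c-b$ alters neither $m$ nor the condition on conjugates. After finitely many steps, the gap $\lambda-u(c)$ is at most half of the initial one.
\end{proof}

The following result requires no henselian hypothesis.

\begin{proposition}\label{half}
Let $K$ be perfect and $a\in\Omega\setminus K^c$. There is $\delta_0\in\La$ such that, for every nonzero $g\in K[T]$, at most half of the roots $c$ of $g$, counted with multiplicity, satisfy $v(a-c)>\delta_0$.
\end{proposition}

\begin{proof}
Let us first find $\D$ such that $a\notin M^c$, where $M$ is the henselization of $K$ with respect to $v_\D$. Take $\epsilon>0$ with $v(a)\ge-\epsilon$ and $v(a-b)\le\epsilon$ for all $b\in K$. If $\epsilon$ generates a proper convex subgroup, we take this subgroup as $\D$. Then $v_\D(a)=0$, and the residue of $a$ is not in $Kv_\D=Mv_\D$, so that $a\notin M^c$. Otherwise, we take $\D=\D(\epsilon)$. Then $\La/\D$ is archimedean, and $M^c=K^c$ by Lemma \ref{dense}.

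Write $u=v_\D$. If the values $u(a-c)$, for $c\in\kb$, are bounded above in $\La/\D$, there is nothing to prove. Suppose they are not. If we had $u(c-\sigma c)\ge u(a-c)$ for all $c\in\kb$ and all $\sigma\in\aut(\kb/M)$, then Lemma \ref{ax}, applied to elements $c$ tending to $a$, would give $a\in M^c$. Hence there are $c$ and $\sigma$ such that
$$\beta:=u(c-\sigma c)<u(a-c).$$
The ball $D=\{z\in\kb\mid u(z-a)>\beta\}$ contains $c$ but not $\sigma c$. Since $u\circ\sigma=u$, the balls $D$ and $\sigma(D)$ are disjoint. They contain the same number of roots of $g$. So any $\delta_0$ whose class in $\La/\D$ exceeds $\beta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem A\,(i)]
By Corollary \ref{sufficient}, it remains to show that $\res$ is not injective if there exists $a\in L\setminus K^{hc}$. Let $\delta_0$ be given by Proposition \ref{half} for the field $M=(\kh)^\perf$.

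Suppose first that $A=K[x]$. For $c\in\Omega$ and $\delta\in\La\cup\{\infty\}$, let $\omega_{c,\delta}$ be the valuation on $\Omega[x]$ which is monomial in $x-c$ and gives it the value $\delta$. If $v(a-c)\le\delta_0$ for all $c\in\kb$, then $\omega_{a,\delta_0}$ and $\omega_{a,\infty}$ agree on $\kb[x]$. Otherwise, there are $M$-conjugate elements $c,c'\in\kb$ with $v(a-c')\le\delta_0<v(a-c)$, and $\omega_{c,\infty}$, $\omega_{c',\infty}$ agree on $K[x]$. In both cases the two valuations differ on $x-a$. We obtain $\eta_1\ne\eta_2$ in $\V(L[x])$ with the same restriction $\mu$ to $K[x]$.

In general, we may replace $A$ with a one-dimensional quotient domain, which is finite over a polynomial subring $K[x]$. Let $N$, $N_1$, $N_2$ be valued algebraic closures of $E_\mu$, $E_{\eta_1}$, $E_{\eta_2}$. They take values in $\La$. The homomorphism $K[x]\to N$ extends to $A$, and there are $E_\mu$-embeddings of valued fields $N\to N_i$. The homomorphisms $A_L=A\otimes_{K[x]}L[x]\to N_i$ define two different valuations which agree on $A$.
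\end{proof}

\section{Algebras of dimension greater than one}\label{secHigh}

\subsection{Comparable valuations with liftings out of order}

\begin{proposition}\label{surface}
Let $K$ be perfect, and let $A$ be a finitely generated $K$-algebra which is smooth of dimension $d\ge2$ at a closed point with residue field $K'\subset\Omega$. If $L\not\subset(K')^c$, there are $\nu,\mu\in\V(A_L)$ such that $\res(\nu)\le\res(\mu)$ but $\nu\not\le\mu$.
\end{proposition}

\begin{proof}
Take $a\in L\setminus(K')^c$, and let $\delta_0$ be given by Proposition \ref{half} for $K'$. Choose $\delta>\delta_0$ and put $\delta'=(\delta+\delta_0)/2<\delta$. For $\lambda\in\La$, consider the valuations on $\Omega[x,y]$ which are monomial in $x-ay$ and $y$, with
$$\nu(x-ay)=\lambda+\delta,\quad\nu(y)=\lambda;\qquad\mu(x-ay)=\lambda+\delta',\quad\mu(y)=\infty.$$
We have
\begin{equation}\label{forms}
\nu(g)\le\mu(g)\quad\mbox{for all homogeneous }g\in K'[x,y].
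\end{equation}
This is clear if $y$ divides $g$. Otherwise, $g=c_0\prod_{i=1}^m(x-c_iy)$, and
$$\nu(g)=v(c_0)+m\lambda+\sum\nolimits_{i=1}^m\min\{\delta,v(a-c_i)\}\le v(c_0)+m\lambda+m\delta'=\mu(g).$$

Next, we extend $\nu$ and $\mu$ to a ring of power series. Let $\mathcal R\subset\Omega[[x,y]]$ be the $\Omega$-algebra of all constant multiples of series whose coefficients lie in some finitely generated subring $B$ of the valuation ring of $\Omega$. Take $\lambda$ so large that $\nu$ and $\mu$ are nonnegative on $x$ and $y$. They are then nonnegative on the noetherian ring $B[x,y]$, so their sets of values on this ring are well ordered. Hence, for $f\in\mathcal R$ with homogeneous components $f_i$, we may define
$$\nu(f)=\min\nolimits_i\nu(f_i),\qquad\mu(f)=\min\nolimits_i\mu(f_i).$$
These are valuations. Indeed, if $i$, $j$ are the first indices at which finite minima for $f$, $g$ are attained, then $f_ig_j$ is the only term of least value in $(fg)_{i+j}$. By (\ref{forms}), we have $\nu\le\mu$ on $\mathcal R\cap K'[[x,y]]$.

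Write $A_{K'}=K'[T_1,\dots,T_r]/I$, with the origin as the rational point determined by our closed point. By the Jacobian criterion, after a linear change of variables, $I$ is generated near the origin by polynomials $T_j-g_j$, for $d<j\le r$, with $g_j\in(T_1,\dots,T_r)^2$. After scaling all variables by a common constant, the $g_j$ have integral coefficients. Put $T_1=x$, $T_2=y$ and $T_3=\dots=T_d=0$. The equations $T_j=g_j$ can then be solved by iteration, in power series over the ring generated by these coefficients. This yields a homomorphism $A_{K'}\to\mathcal R\cap K'[[x,y]]$. Its restriction to $A$ induces $\psi\colon A_L\to\mathcal R$, and $\nu\circ\psi\le\mu\circ\psi$ on $A$.

The extension $A\to A_{K'}$ is \'etale, with trivial residual extension at the origin. Hence there are $t_1,t_2\in A$ congruent to $T_1,T_2$ modulo $(T_1,\dots,T_r)^2$. The element $f=t_1-at_2\in A_L$ satisfies
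$$\psi(f)=x-ay+h,\qquad h\in\mathcal R\mbox{ of order at least two}.$$
If $\lambda$ increases by $s>0$, the values of $x-ay$ increase by $s$, while those of $h$ increase by at least $2s$. Thus, for large $\lambda$,
$$\nu(\psi(f))=\lambda+\delta>\lambda+\delta'=\mu(\psi(f)).\qedhere$$
\end{proof}

\begin{corollary}\label{rational}
Let $K$ be arbitrary, and let $A$ be a finitely generated $K$-algebra with a quotient which is smooth of dimension at least two at some $K$-rational point. Then $\res$ is an isomorphism of posets if and only if $L\subset K^c$.
\end{corollary}

\begin{proof}
The condition is sufficient by Corollary \ref{sufficient}. If it fails, we pass to perfect hulls, apply Proposition \ref{surface} to the quotient, and pull back the two valuations.
\end{proof}

This proves Theorem A\,(ii) for $n>1$. For $n=1$, it follows from Theorem A\,(i) and Corollary \ref{sufficient}, because $K[x]$ is rigid.

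\subsection{Algebras without rational points}

\begin{lemma}\label{descent}
Suppose that no proper coarsening of $v$ has a real closed residue field. If a finite extension $K'\subset\Omega$ of $K$ is dense in its henselization, then so is $K$.
\end{lemma}

\begin{proof}
We check condition (iii) of Lemma \ref{dense}. Let $N$ be the normal closure of the henselian field $K'v_\D$ over $k_\D$. The extensions to $N$ of the valuation of $k_\D$ are conjugate, so they are all henselian. It suffices to show that there is only one.

Suppose that there are two. Their valuation rings are incomparable, and they generate a valuation ring $O$, with residue field $N_0$. On $N_0$ we get two independent nontrivial henselian valuations. By F. K. Schmidt's theorem, a field with this property is separably closed \cite[Thm. 4.4.1]{EP}. Let $M_0$ be the residue field of $O\cap k_\D$. The valuation induced on $M_0$ has two extensions to $N_0$. So it is nontrivial, and the finite extension $N_0/M_0$ is not purely inseparable. Thus the absolute Galois group of $M_0$ is finite and nontrivial, and $M_0$ is real closed by the Artin--Schreier theorem. But $M_0$ is the residue field of a proper coarsening of $v$.
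\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement follows from Corollary \ref{sufficient}. For the second, we may assume that $K$ is perfect, by Lemma \ref{dense}. Suppose that $A$ is rigid, finitely generated and of dimension greater than one. Quotients of rigid algebras are rigid, so we may assume that $A$ is a domain. Let $K'\subset\Omega$ be the residue field of a smooth closed point. By Proposition \ref{surface}, $\kh\subset(K')^c$, so that $(K')^h=K'\kh\subset(K')^c$. By Lemmas \ref{dense} and \ref{descent}, $K$ is dense in $\kh$.
\end{proof}

The hypothesis on coarsenings cannot be dropped. Let $v$ be a $\Q$-valued extension of the $5$-adic valuation to $K=\mathbb R$, with $\Gamma$ bounded in $\La$. Then $K$ is not dense in $\kh=\mathbb C$. However, the $K$-algebra $A=\mathbb C[x,y]$ is rigid. Indeed, comparable valuations agree on $\mathbb C$, so their liftings factor through the same projection $A^h=A\times A\to A$.

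\section{Curves}\label{secCurves}

\subsection{Charts}
Let $R$ be a finitely generated one-dimensional domain over an algebraically closed field $k$, with field of fractions $F$. In this subsection, $u$ runs over \emph{all} valuations on $F$, with arbitrary restriction to $k$. We need the following special cases of two theorems of Kuhlmann \cite[Thm. 1.1]{K1}, \cite{K2}.

\begin{theorem}\label{kuhlmann}
{\rm(i)} If $x\in F$ is $u$-transcendental over $k$, then $[F^h:k(x)^h]$ is the product of the ramification index and the residual degree of $F/k(x)$.

{\rm(ii)} If $F/k$ is immediate, then $F\subset k(x)^h$ for some $x\in F$.
\end{theorem}

We make these results uniform in $u$ by a compactness argument. Arguments of this kind go back to Zariski; for related finiteness results, see Temkin \cite{Temkin} and Ducros \cite{Ducros}.\e

\noindent{\bf Definition. }A \emph{chart} consists of elements $x\notin k$ and $y$ with $F=k(x,y)$, a nonzero $b\in R$ with $bx,by\in R$, and polynomials $\Psi\in k[X,Y]$ and $g_0,\dots,g_m\in k[X]$. We say that $u$ \emph{lies in the chart} if the following conditions hold.
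\begin{enumerate}
\item[(a)] The minimal polynomial $\Phi$ of $y$ over $k(x)$ has integral coefficients, and $u(\Phi'(y))=0$.
\item[(b)] Either $u(y)>0$, or else $u(x)=0$, the polynomial $\Psi$ has integral coefficients and absolutely irreducible reduction, and
$$u(\Psi(x,y))>0=u(\partial_Y\Psi(x,y)).$$
\item[(c)] Each $u(g_j(x))$ is the least value of the monomials of $g_j(x)$, and
$$u\left(\sum\nolimits_jg_j(x)b^j\right)>\min\nolimits_ju\left(g_j(x)b^j\right).$$
\end{enumerate}

\begin{lemma}\label{charts}
There are finitely many charts such that every valuation on $F$ lies in one of them.
\end{lemma}

\begin{proof}
Let us first find a chart for a given $u$. Recall that $u(k^*)$ is divisible and $ku$ is algebraically closed. Once $x$ and $y$ are chosen, we let $b$ be any common denominator.

If $F/k$ is immediate, take $x$ as in Theorem \ref{kuhlmann}\,(ii). Lemma \ref{generator}, with $\xi=0$, provides $y$ satisfying (a) and $u(y)>0$. There is $c\in k$ with $u(b-c)>u(b)$, and this gives (c).

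If $u(F^*)\ne u(k^*)$, the quotient of these groups is torsion-free and has an infinite cyclic subgroup of finite index. So it is generated by a single value $u(x)$. Then $x$ is $u$-transcendental and $F/k(x)$ is immediate. By Theorem \ref{kuhlmann}\,(i), $F\subset k(x)^h$, and we choose $y$ as before.

In the remaining case, $Fu/ku$ is a function field in one variable. Let $x$ be a lifting of a separating element $\bar x$. By Theorem \ref{kuhlmann}\,(i) and Lemma \ref{generator}, some generator $y$ satisfies (a). Its residue $\bar y$ is separable over $ku(\bar x)$, so (b) holds for a lifting $\Psi$ of the irreducible equation of $(\bar x,\bar y)$ over $ku$.

In the last two cases $x$ is $u$-transcendental, so any nontrivial equation $\sum g_j(x)b^j=0$ gives (c).

Now, the valuation rings of $F$ form a closed, hence compact, subset of $\{0,1\}^F$. In this space, each condition $u(f)\ge u(g)$ defines an open and closed set. For polynomials of bounded degree, absolute irreducibility is a constructible condition on the coefficients, defined over $\mathbb Z$. Therefore, lying in a given chart is a finite boolean combination of conditions $u(f)\ge u(g)$, and the lemma follows by compactness.
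\end{proof}

\subsection{Rigidity after a finite extension}

\begin{theorem}\label{curves}
Let $A_0$ be a finitely generated algebra of dimension one over a field $k_0$. There is a finite extension $k_1/k_0$ such that $A_0\otimes_{k_0}K$ is rigid, for all fields $K\supset k_1$ and all $v$ and $\La$.
\end{theorem}

\begin{proof}
After a finite extension of $k_0$, the quotients of $A_0$ by its minimal primes are geometrically integral. If $\nu\le\mu$, the supports of $\nu$ and $\mu$ contain a common such prime. Thus we may assume that $A_0$ is geometrically integral.

Apply Lemma \ref{charts} to $k=\overline{k_0}$ and $R=A_0\otimes k$. Take a finite extension $k_1$ over which all data of these charts are defined, and such that each pair $x,y$ generates the field of fractions of $A_0\otimes k_1$ over $k_1$.

Let $K\supset k_1$, let $E$ be the field of fractions of $A=A_0\otimes_{k_0}K$, and take $\nu\le\mu$ in $\V(A)$. If $\supp(\nu)\ne0$, both valuations come from the field $A/\supp(\nu)$, and so $\nu=\mu$. Suppose that $\supp(\nu)=0$, and let $A'$ be the localization of $A$ at
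$$S=\{s\in A\setminus\{0\}\mid\nu(s)=\mu(s)\}.$$
Both valuations extend to $A'$, where they still satisfy $\nu\le\mu$.\e

\noindent{\bf Claim. }The valuation $\nu$ satisfies $\kappa_\D^{A'}=\kappa_\D$ for all $\D$.\e

By the Claim and Theorem \ref{criterion}, we have $\nu^h\le\mu^h$ on $(A')^h$, and hence on $A^h$. So it only remains to prove the Claim.

Put $\eta=\nu_\D$. A $k_1$-embedding $k\to\kb$ embeds $F$ into $E\kb$. Extend $\eta$ to $E\kb$, and choose one of our charts containing its restriction to $F$. The inequalities in (a), (b), (c) involve only elements of $E=K(x,y)$, so they hold for $\eta$. Let $\ell=K(x)\eta$.

The minimal polynomial of $y$ over the henselization of $(K(x),\eta)$ divides $\Phi$, and it reduces to a power of the minimal polynomial of $\bar y$ over $\ell$. By (a), the exponent is one. Therefore $E\eta=\ell(\bar y)$.

Suppose that $x$ is $\eta$-transcendental over $K$. If $\eta(y)>0$, then $E\eta=\ell$ is either $k_\D$ or a rational function field over $k_\D$. Otherwise, (b) shows that $E\eta=k_\D(\bar x,\bar y)$ is the function field of a geometrically integral plane curve. In both cases $\kappa_\D=k_\D$, and the Claim holds.

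Suppose that $x$ is $\eta$-algebraic over $K$. By the first part of (c), so are all nonzero $g_j(x)$, and by the second part, so is $b$. Hence $b$ is $\nu$-algebraic, and $b\in S$ by Lemma \ref{unit}. Thus $K[x,y]\subset A'$. Let $\kappa$ be the algebraic closure of $k_\D$ in $\ell$. By Lemma \ref{line}, it consists of residues of elements of $K[x]$. By (b), $\bar y$ is separable algebraic over $\kappa$. As $\ell$ and $\kappa^{\operatorname{sep}}$ are linearly disjoint over $\kappa$, we get
$$\kappa_\D\subset\ell(\bar y)\cap\kappa^{\operatorname{sep}}=\kappa[\bar y].$$
So all elements of $\kappa_\D$ are residues of elements of $K[x,y]\subset A'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $n=1$, combine Theorem \ref{curves} with Theorem A\,(i) and Corollary \ref{sufficient}. For $n>1$, take $k_1$ such that some quotient of $A_0\otimes k_1$ is smooth of dimension $n$ at a rational point. This property is preserved by extension to $K$, and Corollary \ref{rational} applies.
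\end{proof}

\subsection{Base valuations of rank one}

\begin{proof}[Proof of Theorem D]
Let $E$ be the field of fractions of $A$. For a place $P$ of $E/K$, denote by $K(P)$ its residue field.

Suppose that the three conditions hold, and let $P$ be the place at infinity. As $\kh/K$ is separable, the places of $E\kh/\kh$ over $P$ correspond to the factors of $K(P)\otimes_K\kh$, hence to the extensions of $v$ to $K(P)$. Let $P_1\ne P_2$ be two of them. Fix a uniformizer at $P_1$, and let $\operatorname{lc}(f)\in\kh(P_1)\subset\kb$ be the corresponding leading coefficient of a nonzero $f\in A^h$. For every $\delta>\Gamma$, the formula
$$\nu_\delta(f)=\ord_{P_1}(f)\,\delta+v(\operatorname{lc}(f))$$
defines a valuation in $\V(A^h)$. A nonzero element of $A$ has no poles outside $P$, so it cannot vanish at $P$. Thus $\nu_{2\delta}\le\nu_\delta$ on $A$. On the other hand, by Riemann--Roch, some nonzero $f\in A^h$ vanishes at $P_1$ and has its only pole at $P_2$. Then $\nu_{2\delta}(f)>\nu_\delta(f)$, and $A$ is not rigid.

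Conversely, suppose that one of the three conditions fails. By Theorem \ref{criterion}, it suffices to show that every $\nu\in\V(A)$ is unibranch. This is clear if $\supp(\nu)\ne0$, since then $A\to E_\nu$ is onto. Let $\supp(\nu)=0$, and take any $\D$.

If $\D\cap\Gamma=0$, the induced valuation on $\kappa^A_\D$ is trivial, so it has a unique extension to $\kappa_\D$. Otherwise $\Gamma\subset\D$. In this case $\Gamma$ is bounded in $\La$, and $\nu_\D$ is trivial on $K$. If it is trivial on $E$, then $\kappa_\D=K$. If not, it corresponds to a place $P$ of $E/K$, and $\kappa_\D\subset K(P)$. If there is a place at infinity different from $P$, strong approximation \cite[Thm. 1.6.5]{St} shows that every element of $K(P)$ is the residue of a function with no poles outside that place. Hence $\kappa_\D^A=\kappa_\D$. Finally, if $P$ is the only place at infinity, our assumption says that $v$ has a unique extension to $K(P)$.
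\end{proof}

For example, let $v$ be the $p$-adic valuation on $\Q$, with $\Gamma=0\times\mathbb Z$ inside $\La=\Q^2_{\operatorname{lex}}$. The circle $\Q[x,y]/(x^2+y^2-1)$ has a single place at infinity, with residue field $\Q(i)$. It is rigid if and only if $p\not\equiv1\pmod4$. In particular, one cannot always take $k_1=k_0$ in Theorem C.

\end{document}
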